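# Riemannian geometry on the space of connections via germs of arcs

Claude

*Autonomous unpublished manuscript*

## Abstract

The quantum configuration space of a gauge theory is a compact space of generalized connections. Ashtekar and Lewandowski equipped it with Laplacians, heat kernels and heat kernel measures, using analytic edges and particular contravariant metrics. Here both restrictions are removed, and edges may be arbitrary continuous arcs. For a simple structure group, we find all local, gauge invariant, non-negative contravariant metrics. Each is given by a length function and by a positive kernel on the germs of edges at every point. For any compact connected group, such data define a Laplacian which is essentially self-adjoint and generates a Markov semigroup on continuous functions. For smooth edges and a simple group, the diffeomorphism invariant Laplacians are the non-negative combinations of one sequence, labelled by the order of contact, and all are degenerate. For non-Abelian groups, the Laplacian of Riemannian length acquires absolutely continuous and singular continuous spectrum on smooth edges, whereas on analytic edges its spectrum is pure point.

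## 1 Introduction

In a background independent quantization of a gauge theory, the basic observables are holonomies along curves. States are functions on a compact space $\overline{\mathcal A}$ of generalized connections, or on its quotient by the group $\overline{\mathcal G}$ of gauge transformations. Kinetic energies and coherent states call for Laplacians and heat kernels on these spaces, which were provided by Ashtekar and Lewandowski [1]. They obtained a Laplacian from each additive "edge-metric", and a further one which is diffeomorphism invariant but has a possibly degenerate symbol.

This construction has two limitations. First, it needs analytic edges. Finitely many of these always fit into a finite graph, so an operator can be specified by a consistent family of operators on the manifolds attached to graphs. Smooth curves may instead share infinitely many segments, or a Cantor set of positive length. Integration theory was extended to such curves by means of webs [3, 5] and hyphs [6], and so were the area and volume operators, the former on a restricted domain [5]. To our knowledge, the edge-metric Laplacians and their heat kernels have not been extended. Second, the construction supplies examples only. It does not tell us which other geometries exist, or whether the degeneracy of the invariant one can be avoided.

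The purpose of this paper is to remove both limitations. A direct transcription of [1] to hyphs cannot work, because the metric coefficients turn out not to be cylindrical functions. We use a different structure. Each germ of an edge carries a copy of the structure group, acting on $\overline{\mathcal A}$, and the Casimir operators of these copies commute. A Laplacian will be a limit of weighted sums of Casimir operators and vertex terms. Commutativity then controls the heat flow in the sup-norm, however the curves intersect.

Section 2 sets up this framework. In section 3 we construct Laplacians, heat semigroups and heat kernel measures for arbitrary arcs (Theorems 1 and 2, which extend Theorems 5–7 of [1]). Section 4 proves that, for a simple group, the construction gives every local, gauge invariant geometry (Theorem 3). To our knowledge this is new even for analytic edges. Section 5 classifies the diffeomorphism invariant geometries for smooth edges (Theorem 4), and section 6 exhibits the continuous spectrum (Theorem 5). Section 7 compares these results with earlier work.

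## 2 Germ techniques: general framework

This section adapts known constructions [2, 6, 8, 9, 10] to continuous arcs.

### 2.1 Edges and generalized connections

Fix a manifold $M$ and a compact, connected Lie group $G$. Give its Lie algebra $\mathfrak g$ an invariant inner product and an orthonormal basis $\tau_a$. We pick a point in each fibre of the bundle, so that parallel transports are elements of $G$.

An *arc* is an oriented subset of $M$ homeomorphic to $[0,1]$. Subarcs may carry either orientation, and an arc contained in another is a subarc of it. Fix any collection of arcs which is closed under passing to subarcs, and call its members *edges*. The analytic arcs, the smooth embedded arcs, the rectifiable arcs and all arcs are examples. We write $e_-$, $e_+$ for the initial and final points of $e$, and $e=e_1e_2$ when $e$ is cut into $e_1$ followed by $e_2$.

The space $\overline{\mathcal A}$ consists of the maps $A$ from edges to $G$ such that $A(e^{-1})=A(e)^{-1}$ and $A(e_1e_2)=A(e_1)A(e_2)$. It is compact in the product topology. The group $\overline{\mathcal G}=G^M$ acts by $(gA)(e)=g(e_-)A(e)g(e_+)^{-1}$. Put $h_e(A)=A(e)$. For $x\in e$, let $h_{e,x}$ be the holonomy along $e$ from $e_-$ to $x$.

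Let $\mathrm{Cyl}$ be the algebra of functions
$$f=F(h_{e_1},\dots,h_{e_n}),\qquad F\in C^\infty(G^n),$$
with no condition on the edges $e_i$. Let $\mathrm{Pol}$ be the subalgebra in which $F$ is a finite sum of matrix coefficients. Both are dense in $C(\overline{\mathcal A})$. Functions are real, except in sections 3.3 and 6, where complex ones also appear. We write $R_i^aF$ for the derivative of $F$ along $g_i\mapsto e^{s\tau_a}g_i$. Repeated Lie algebra indices are summed.

### 2.2 Germs and their groups

Two edges have the same *germ* if they have a common initial subarc. The germ of $e$ is written $[e]$ and is *based* at $e_-$. A germ $\sigma$ *lies on* $e$ if it is the germ of a subarc of $e$. We then set $\epsilon(e,\sigma)=\pm1$, according as that subarc has the orientation of $e$ or the opposite one. Otherwise $\epsilon(e,\sigma)=0$.

For $\sigma$ based at $x$ and $k\in G$, define
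$$(k_\sigma A)(e)=h_{e,x}\,k^{\epsilon(e,\sigma)}\,h_{e,x}^{-1}\,A(e), \tag{1}$$
leaving $A(e)$ unchanged if $x\notin e$. In words: cut the edges at $x$, orient the pieces away from $x$, and multiply on the left by $k$ the holonomies of the pieces with germ $\sigma$. This is a continuous action of a copy $G_\sigma$ of $G$. The actions of different germs commute, as one sees by cutting at both base points. Hence $G^\Sigma$ acts for every finite set $\Sigma$ of germs. The orbit of an element of $\mathrm{Pol}$ spans a finite dimensional subspace of $\mathrm{Pol}$.

Let $X^a_\sigma$ be the generators of $G_\sigma$. For $x\in e\cap e'$, put
$$U_{ee'}(x)=\mathrm{Ad}(h_{e,x}h_{e',x}^{-1}).$$
If $\sigma,\sigma'$ are based at $x$, then
$$X^a_\sigma f=\sum_i\epsilon(e_i,\sigma)\,\mathrm{Ad}(h_{e_i,x})^{ba}R^b_iF, \tag{2}$$
$$X_\sigma\cdot X_{\sigma'}f:=X^a_\sigma X^a_{\sigma'}f=\sum_{i,j}\epsilon(e_i,\sigma)\epsilon(e_j,\sigma')\,U_{e_ie_j}(x)^{bc}R_i^bR_j^cF. \tag{3}$$
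Indeed, take real numbers $u_\sigma$, with $\sigma$ based at $x$. The flow of $\sum_\sigma u_\sigma X^a_\sigma$ multiplies $A(e_i)$ on the left by $\exp\big(s\sum_\sigma\epsilon(e_i,\sigma)u_\sigma\,\mathrm{Ad}(h_{e_i,x})\tau_a\big)$, where $h_{e_i,x}$ is taken at $s=0$. Differentiating once gives (2). Differentiating twice and polarizing gives (3). The operators (3) commute with gauge transformations.

An *overlap* of $e$ and $e'$ is a connected component of $e\cap e'$ which is not a point. There are at most countably many. On an overlap $p$, the matrix $U_{ee'}(x)$ does not depend on $x$, because both holonomies acquire the same factor as $x$ moves. We denote it by $U_{ee'}(p)$. We put $\epsilon_p=\pm1$ according as the orientations of $e$ and $e'$ agree on $p$ or not.

### 2.3 The invariant measure

The next lemma is Fleischhack's construction of hyphs [6].

**Lemma 1.** *Let finitely many subarcs of $e_1,\dots,e_n$ be given. They are products of subarcs $q_1,\dots,q_m$ of the $e_i$ and their inverses, where each $q_j$ carries a germ $\sigma_j$ lying on no $q_i$ with $i<j$. If $n\le2$, the $\sigma_j$ can be based away from any prescribed point.*

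*Proof.* Use induction on $n$. Cut $e_n$ at the end points of its given subarcs. Call a piece *free* if it carries a germ lying on none of $e_1,\dots,e_{n-1}$. By compactness, every other piece is a finite product of subarcs of $e_1,\dots,e_{n-1}$. Add these subarcs to the given ones, apply the induction hypothesis, and append the free pieces to the resulting list.

If $n=2$, a free piece of $e_2$ is not contained in $e_1$. It therefore has a subarc disjoint from $e_1$, and any germ on this subarc will do. On the pieces of $e_1$, the choice of germ is unrestricted. $\Box$

**Proposition 1.** *(i) There is exactly one regular Borel probability measure $\mu_o$ on $\overline{\mathcal A}$ which is invariant under all the $G_\sigma$. It is faithful and gauge invariant.*

*(ii) Let $\phi$ lie in the $L^2(\mu_o)$-closure of the cylindrical functions of subarcs of two edges $e,e'$. If $\phi$ is invariant under $G_\sigma$ for all $\sigma$ not based at some point $x$, then $\phi$ is constant.*

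*Proof.* Write $f=F(h_{q_1},\dots,h_{q_m})$ as in Lemma 1, and let $\Sigma=\{\sigma_j\}$. For $\kappa\in G^\Sigma$ we have $(\kappa A)(q_j)=a_j\kappa_j^{\pm1}b_j$, where $a_j,b_j$ depend only on $A$ and $\kappa_1,\dots,\kappa_{j-1}$. So, for every $A$, the map $\kappa\mapsto((\kappa A)(q_j))_j$ is onto $G^m$ and preserves Haar measure.

The average of $f$ over $G^\Sigma$, or over the group of any larger finite set of germs, is therefore the constant $\int_{G^m}F$. This constant defines $\mu_o(f)$, and existence, uniqueness and faithfulness follow. Gauge transformations normalize the $G_\sigma$, so uniqueness gives gauge invariance.

For (ii), let $f$ be a cylindrical function of subarcs of $e,e'$, and choose $\Sigma$ away from $x$. Averaging gives $\int\phi f\,d\mu_o=\int\phi\,d\mu_o\int f\,d\mu_o$, so $\phi$ equals its mean. $\Box$

For analytic or smooth edges, $\mu_o$ is the measure of [2, 6].

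## 3 Laplacians, heat equations and heat kernel measures

### 3.1 Co-metrics and geometric data

A *co-metric* is a symmetric bilinear map $\Gamma:\mathrm{Cyl}\times\mathrm{Cyl}\to C(\overline{\mathcal A})$, with $\Gamma(f,f)\ge0$, of the form
$$\Gamma(f,f')=\sum_{i,j}K(e_i,e'_j)^{bc}\,R_i^bF\,R_j^cF'. \tag{4}$$
Here the $K(e,e')$ are continuous matrix valued functions on $\overline{\mathcal A}$. The co-metric is *gauge invariant* if
$$K(e,e')(gA)=\mathrm{Ad}(g(e_-))\,K(e,e')(A)\,\mathrm{Ad}(g(e'_-))^{-1}.$$
It is *local* if $K(e,e')$ depends only on holonomies along subarcs of $e$ and $e'$.

Locality replaces the consistency condition of [1], and the co-metrics considered there have this property. (Graphs in [1] are closed. When $\dim M\ge2$, two analytic edges can be completed to a closed graph in two ways which share no added segment. A function defined on both graphs depends only on the two edges.)

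By *geometric data* we mean a pair $(l,c)$ of the following kind.

1. $l$ is a non-negative function on edges, additive and independent of orientation, which tends to zero on subarcs shrinking to a point. It induces an atomless measure on each edge.
2. For each $x$, $c_x$ is a real, symmetric, positive semi-definite kernel on the germs based at $x$. With $c_x(e,e'):=\sum_{\sigma,\sigma'}\epsilon(e,\sigma)\epsilon(e',\sigma')c_x(\sigma,\sigma')$, we require
$$\sum_{x\in e}c_x(e,e)<\infty\quad\text{for every edge }e. \tag{5}$$

Given such data, set
$$K(e,e')=\sum_{\text{overlaps }p}\epsilon_p\,l(p)\,U_{ee'}(p)+\sum_{x\in e\cap e'}c_x(e,e')\,U_{ee'}(x), \tag{6}$$
$$\Delta f=\sum_{i,j}K(e_i,e_j)^{bc}R_i^bR_j^cF. \tag{7}$$
The series converge absolutely and uniformly, since $\sum_pl(p)\le l(e)$ and $2|c_x(e,e')|\le c_x(e,e)+c_x(e',e')$. Note that the part of $e\cap e'$ outside the overlaps is absent from the first sum, even if it has positive length. Theorem 3 will show that this is forced.

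*Examples.* An edge-metric $\ell$ in the sense of [1] is like $l$, but need not be continuous. Let $c_x$ be diagonal, with $c_x(\sigma,\sigma)=\inf\{\ell(e):[e]=\sigma\}$. These numbers are the one-sided jumps of $\ell$ along edges, and subtracting them leaves a continuous $l$. On a graph, (7) is then the operator $\sum_e\ell(e)\Delta_e$ of [1].

The natural Laplacian of [1] has $l=0$. Its kernel $c_x(\sigma,\sigma')$ equals $\frac12$ if $\sigma=\sigma'$ or if the two germs are the halves of an analytic arc, and it vanishes otherwise.

### 3.2 The Laplace operator and its heat flow

**Theorem 1.** *Take any compact connected $G$, any collection of edges and any geometric data.*

*(i) Equation (6) defines a local, gauge invariant co-metric. Equation (7) defines a gauge invariant operator $\Delta:\mathrm{Cyl}\to C(\overline{\mathcal A})$, and $\int f'\Delta f\,d\mu_o=-\int\Gamma(f,f')\,d\mu_o$.*

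*(ii) The closure of $\Delta$ in the sup-norm generates a strongly continuous semigroup $P_t$ on $C(\overline{\mathcal A})$. Each $P_t$ preserves positivity, fixes $1$, and commutes with $\overline{\mathcal G}$.*

*(iii) $\Delta$ is essentially self-adjoint on $\mathrm{Cyl}$ in $L^2(\overline{\mathcal A},\mu_o)$, and on the gauge invariant part of $\mathrm{Cyl}$ in $L^2(\overline{\mathcal A}/\overline{\mathcal G})$.*

We first replace $l$ by weights on countably many germs. Given $e_1,\dots,e_n$, call a subarc of one of them *regular* if, for each $j$, it is contained in $e_j$ or disjoint from $e_j$. Every subarc contains a regular one: shrink it for each $j$ in turn.

**Lemma 2.** *Given $e_1,\dots,e_n$, there are summable weights $w_\sigma\ge0$ such that $\sum_{\sigma\text{ on }p}w_\sigma=l(p)$ for every overlap $p$ of every pair $e_i,e_j$, including $i=j$. One can make $w$ positive on any given finite set of germs which lie on regular subarcs of positive length.*

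*Proof.* Let $Z$ be the countable set of end points of overlaps. At $x\notin Z$, call two edges through $x$ equivalent if $x$ lies in one of their overlaps. This means that they carry the same two germs at $x$. Let $N_i$ be the Borel set of those $x\in e_i\setminus Z$ at which $i$ is the least index in its equivalence class.

Let $\Omega$ be the disjoint union of the $N_i$, with the finite measure $\lambda$ induced by $l$. To $\omega=(x,i)\in\Omega$ attach the germ $\sigma(\omega)$ at $x$ pointing along $e_i$.

For a subarc $q$ of $e_j$, the sets $\{x\in q\cap N_i: e_i\text{ is equivalent to }e_j\text{ at }x\}$ partition $q\setminus Z$. The $i$-th set lies in countably many common subarcs of $e_i$ and $e_j$, on which the two induced measures agree. Therefore
$$\lambda\{\omega:\sigma(\omega)\text{ lies on }q\}=l(q).$$

Define the *type* of a germ to be the set of overlaps on which it lies. This is a finite subset of a countable set, so there are countably many types. For each type, spread the $\lambda$-measure of that type over finitely many germs of that type. This gives $w$. Finally, all germs on a regular subarc $q$ have the same type, whose measure is at least $l(q)$. This proves the last assertion. $\Box$

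*Proof of Theorem 1.* (i) Put $\Delta_x=\sum_{\sigma,\sigma'}c_x(\sigma,\sigma')X_\sigma\cdot X_{\sigma'}$. On each $f$ this is a finite sum. Apply Lemma 2 to a list containing the edges of $f$ and $f'$. A germ lying on both $e_i$ and $e_j$ lies on exactly one of their overlaps $p$, and the product of its two signs is $\epsilon_p$. Hence (2) and (3) give the uniformly convergent expansions
$$\Delta f=\sum_\sigma w_\sigma X_\sigma\cdot X_\sigma f+\sum_x\Delta_xf, \tag{8}$$
$$\Gamma(f,f')=\sum_\sigma w_\sigma\,X_\sigma f\cdot X_\sigma f'+\sum_x\sum_{\sigma,\sigma'}c_x(\sigma,\sigma')\,X_\sigma f\cdot X_{\sigma'}f'.$$
The right sides do not refer to $F$ or $F'$. Applying them to the union of two lists shows that $\Delta f$ and $\Gamma(f,f')$ do not depend on how the functions are presented. Positivity and gauge invariance follow from these expansions, and locality from (6). The integral formula holds because each $X_\sigma^a$ is antisymmetric with respect to $\mu_o$.

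(ii) Call an operator *elementary* if it has the form
$$L=\sum_{\sigma\in\Sigma}w_\sigma X_\sigma\cdot X_\sigma+\sum_{x\in V}\Delta_x,$$
with $\Sigma,V$ finite and arbitrary $w_\sigma\ge0$. Any two elementary operators commute. Indeed, $X_\sigma\cdot X_\sigma$ is a Casimir operator, and $\Delta_x,\Delta_y$ involve different germs when $x\ne y$.

Let $f\in\mathrm{Pol}$ and let $L,L'$ be elementary. Only finitely many germs act non-trivially on $f$ at the base points involved. So $f$ lies in a finite dimensional subspace of $\mathrm{Pol}$ invariant under $L$ and $L'$, and the power series defines $e^{tL}f$.

On this subspace, $L$ is a sum of squares $Y_k^2$ of generators of some $G^{\Sigma'}$, because the $c_x$ are positive semi-definite. Each $e^{tY_k^2}$ is a Gaussian average over a one-parameter subgroup. By the Lie product formula, $\min f\le e^{tL}f\le\max f$. Thus $e^{tL}$ extends to a positive contraction of $C(\overline{\mathcal A})$ fixing $1$. By commutativity,
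$$e^{tL}f-e^{tL'}f=\int_0^te^{sL}e^{(t-s)L'}(L-L')f\,ds,$$
and hence
$$\|e^{tL}f-e^{tL'}f\|_\infty\le t\,\|Lf-L'f\|_\infty. \tag{9}$$

For a finite set $E$ of edges and $\delta>0$, truncate (8) so that the coefficient matrices of the truncation are within $\delta$ of $K(e,e')$ for all $e,e'\in E$. This gives a net $L_\nu$ of elementary operators with $L_\nu f\to\Delta f$ for every $f\in\mathrm{Cyl}$. By (9), $e^{tL_\nu}$ converges strongly, uniformly for bounded $t$. The limit $P_t$ is a strongly continuous semigroup of positive operators fixing $1$. For $f\in\mathrm{Pol}$ and elementary $L$, passing to the limit gives
$$P_tf-f=\int_0^tP_s\Delta f\,ds,\qquad \|P_tf-e^{tL}f\|_\infty\le t\,\|\Delta f-Lf\|_\infty. \tag{10}$$
Both relations extend to $\mathrm{Cyl}$, by approximating $F$ in $C^2(G^n)$. So the generator of $P_t$ extends $\Delta$.

Let $D$ be the domain of the closure of $\Delta|_{\mathrm{Pol}}$. For $f\in\mathrm{Pol}$, the functions $f_\nu=e^{tL_\nu}f$ lie in $\mathrm{Pol}$ and converge to $P_tf$. By commutativity, $\Delta f_\nu=e^{tL_\nu}\Delta f\to P_t\Delta f$. Hence $P_t\mathrm{Pol}\subset D$, and so $P_tD\subset D$. A dense invariant subspace of the domain of a generator is a core [15, Proposition II.1.7]. The generator is therefore the closure of $\Delta|_{\mathrm{Pol}}$. In particular, $P_t$ commutes with $\overline{\mathcal G}$.

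(iii) By (ii), $(1-\Delta)\mathrm{Pol}$ is dense in $C(\overline{\mathcal A})$, hence in $L^2$. By (i), $\Delta$ is symmetric and non-positive. It is therefore essentially self-adjoint. Averaging over $\overline{\mathcal G}$ preserves $\mathrm{Pol}$ and commutes with $\Delta$, so the same argument applies in the gauge invariant subspace. $\Box$

### 3.3 Heat kernel measures

For $t>0$ and $A\in\overline{\mathcal A}$, the formula $\int f\,d\nu_{t,A}=P_tf(A)$ defines a regular Borel probability measure. For an edge-metric, its restriction to a graph is the product of heat kernels found in [1]. The criterion for faithfulness given there survives for arbitrary arcs.

**Theorem 2.** *Let $G$ be semi-simple, and let $\Delta$ come from an edge-metric $\ell$. Then $\nu_{t,A}$ is faithful if and only if $\ell(e)>0$ for every edge $e$.*

We need a version, for continuous arcs, of the independence theorem of Lewandowski and Thiemann [5]. The commutator step below is theirs.

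**Lemma 3.** *Let $G$ be semi-simple. Let $Y$ be the space of restrictions of generalized connections to the subarcs of $e_1,\dots,e_n$. Let $S$ be a set of germs such that every such subarc carries one. Then the group generated by the $G_\sigma$, $\sigma\in S$, has dense orbits in $Y$.*

*Proof.* Let $O$ be the closure of an orbit. By the proof of Proposition 1, the group generated by all the $G_\sigma$ has dense orbits. So it suffices to show that $k_\sigma A\in O$ for $A\in O$, $k\in G$ and any germ $\sigma$ on one of the $e_i$.

Let $\sigma$ be based at $x$. A neighbourhood of $k_\sigma A$ is specified by finitely many subarcs. After cutting, we may assume that those containing $x$ are $\alpha_1,\dots,\alpha_r$, that they start at $x$ with distinct germs, and that $[\alpha_1]=\sigma$.

For a neighbourhood $N$ of $x$, let $\mathcal K_N$ be generated by the $G_{\sigma'}$ with $\sigma'\in S$ based in $N\setminus\{x\}$. For small $N$, this group fixes the holonomies of the remaining subarcs. Put
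$$m(\kappa)=\big((\kappa A)(\alpha_i)A(\alpha_i)^{-1}\big)_i\in G^r,\qquad Q=\bigcap_N\overline{m(\mathcal K_N)}.$$
It suffices to show that $(k,1,\dots,1)\in Q$.

Given $\kappa\in\mathcal K_N$, choose $N'\subset N$ which meets each $\alpha_i$ only before all the base points used by $\kappa$. Then $m(\kappa'\kappa)=m(\kappa')m(\kappa)$ for $\kappa'\in\mathcal K_{N'}$. Hence $Q$ is a closed subsemigroup of the compact group $G^r$, and so is a subgroup.

If $r=1$, clearly $Q=G$. Otherwise let $j\ge2$. Since $[\alpha_1]\ne[\alpha_j]$, every $N\setminus\{x\}$ contains a subarc of $\alpha_1$ disjoint from $\alpha_j$. Acting at a germ of $S$ on this subarc, and using compactness, we find elements of $Q$ with arbitrary first entry and with $j$-th entry $1$.

Take one such element for each $j=2,\dots,r$. Their iterated commutator has the form $(g,1,\dots,1)$, where $g$ is an arbitrary iterated commutator of $r-1$ elements of $G$. These $g$ generate $G$, because $G=[G,G]$. $\Box$

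*Proof of Theorem 2.* If $\ell(e)=0$, then $P_t$ fixes all functions of $h_e$. So $h_e=A(e)$ almost surely, and the measure is not faithful.

Conversely, let $\ell>0$, and let $f\ge0$ be a non-zero cylindrical function. Let $S$ consist of the germs which either lie on a regular subarc with $l>0$ or satisfy $c_x(\sigma,\sigma)>0$. Every regular subarc carries such a germ, so Lemma 3 applies. By compactness, there is a finite $\Sigma\subset S$ such that $f$ vanishes identically on no $G^\Sigma$-orbit.

Since $c$ is diagonal, Lemma 2 and (8) give $\Delta f=\sum_\sigma w'_\sigma X_\sigma\cdot X_\sigma f$, with $w'>0$ on $\Sigma$. Let $L_0$ be the part of this sum over $\Sigma$. The heat kernel of $G^\Sigma$ is strictly positive, so $e^{tL_0}f\ge\delta$ for some $\delta>0$. Every truncation $L_0+L'$ then satisfies $e^{tL'}e^{tL_0}f\ge\delta$. By (10), $P_tf\ge\delta$. $\Box$

*Remark.* The theorem fails for $G=U(1)$. For the four smooth curves of [4, section 4], each segment is traversed once by the first pair of curves and once by the second. The non-constant function $f=h_1h_2h_3^{-1}h_4^{-1}$ then has $\Delta f=0$ when $\ell$ is Riemannian length. Since $|f|=1$, it is constant almost surely for $\nu_{t,A}$.

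## 4 Characterization of co-metrics

We now show that nothing has been missed.

**Theorem 3.** *Let $\mathfrak g$ be simple. For any collection of edges, (6) is a bijection from geometric data onto local, gauge invariant co-metrics. In particular, the conclusions of Theorem 1 hold for every such co-metric.*

Simplicity enters in two ways. The adjoint representation has no invariant vector, and only multiples of the identity $\mathbf 1$ commute with it. The first fact gives
$$\int\mathrm{Ad}(h_qh_{q'}^{-1})\,d\mu_o=0 \tag{11}$$
whenever $q\neq q'$ are edges with the same end points. Indeed, $q$ has a point outside $q'$, and one averages over a germ on $q$ at that point.

### 4.1 Additive functions of intervals

**Lemma 4.** *Let $\xi$ be an additive function on the closed subintervals of $[0,1]$, with values in a real Hilbert space, and orthogonal on disjoint intervals. Let $H(I)$ be the closed span of the $\xi(J)$ with $J\subset I$. Then there is a decomposition*
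$$\xi[s,t]=\zeta[s,t]+\eta_s^++\sum_{s<r<t}(\eta_r^+-\eta_r^-)-\eta_t^- \tag{12}$$
*with the following properties.*

*(a) The vectors $\eta_r^\pm$ with different $r$ are orthogonal, and all are orthogonal to the values of $\zeta$.*

*(b) $\zeta$ is additive, is orthogonal on intervals with disjoint interiors, and tends to zero on intervals shrinking to a point.*

*(c) $\zeta[s,t]$, $\eta_s^+$ and $\eta_t^-$ belong to $H[s,t]$.*

*The decomposition is compatible with restriction to subintervals and with reversal.*

*Proof.* Let $H_r$ be the intersection of the $H(I)$ over relative neighbourhoods $I$ of $r$, and let $\Pi_r$ be the projection onto it. The $H_r$ are mutually orthogonal, and $H_r\perp H(J)$ if $r\notin J$. So $\eta_r^+=\Pi_r\xi[r,t]$ and $\eta_r^-=-\Pi_r\xi[s,r]$ do not depend on $s,t$. Put $\zeta(I)=\xi(I)-\sum_r\Pi_r\xi(I)$. This gives (12) and (a).

The vector $\zeta(I)$ lies in $H(I')$ for every neighbourhood $I'$ of $I$. Hence $\zeta$ is orthogonal on disjoint intervals. Moreover, if intervals $I_n$ shrink to $r$ and $\zeta(I_n)$ is bounded, then $\zeta(I_n)\to0$ weakly. Indeed, any weak limit point lies in $H_r$ and is orthogonal to $H_r$.

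Call $r$ *good* if $\zeta[0,t_n]$ is bounded along some sequence $t_n\to r$ with $t_n\ne r$. A point which is not good is isolated in one of the sets $\{t:\|\zeta[0,t]\|\le m\}$, $m\in\mathbb N$. There are only countably many such points.

If $r$ is good, say with $t_n\downarrow r$, then for $s<r<t$ and large $n$,
$$(\zeta[s,r],\zeta[r,t])=(\zeta[s,r],\zeta[r,t_n])\to0.$$
The case $t_n\uparrow r$ is symmetric. Now take any $r<t$. For good $t'\in(r,t)$, the orthogonality just proved gives $\|\zeta[r,t']\|\le\|\zeta[r,t]\|$. Good points are dense, so $r$ is good as well.

Thus $\zeta$ has orthogonal increments. Its one-sided limits therefore exist in norm, and they vanish because they vanish weakly. This proves (b).

Next, $\zeta[s,t]=\lim_{\delta\downarrow0}\zeta[s+\delta,t-\delta]$ lies in $H[s,t]$. In (12) for $[s,t']$, with $s<t'<t$, all terms other than $\eta_s^+$ now lie in $H[s,t]$. Hence $\eta_s^+$ does too, and $\eta_t^-$ is treated in the same way. This proves (c).

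Finally, restrict $\xi$ to a subinterval. The new spaces $H_r$ are contained in the old ones, and by (c) they contain the relevant $\eta_r^\pm$. So the decomposition is unchanged. It is symmetric under reversal by construction. $\Box$

### 4.2 Proof of Theorem 3

Let $\Gamma$ be local and gauge invariant. For each $A$, let $\mathcal H_A$ be the Hilbert space obtained from $\mathrm{Cyl}$ with the form $\Gamma(\cdot,\cdot)(A)$. For $u,v\in\mathcal H_A\otimes\mathfrak g$, let $\langle u,v\rangle$ be the matrix of inner products of their components.

By (4), there are $\theta_e\in\mathcal H_A\otimes\mathfrak g$ such that $f$ is represented by $\sum_iR_i^bF\,\theta_{e_i}^b$. They satisfy $\langle\theta_e,\theta_{e'}\rangle=K(e,e')$. The chain rule gives
$$\theta_{e_1e_2}=\theta_{e_1}+\mathrm{Ad}(h_{e_1})\theta_{e_2},\qquad\theta_{e^{-1}}=-\mathrm{Ad}(h_e)^{-1}\theta_e. \tag{13}$$

*Step 1: disjoint edges.* Suppose $e\cap e'=\emptyset$. Given $A$ and $k\in G$, put $g(y)=h_{e,y}^{-1}kh_{e,y}$ on $e$ and $g=1$ elsewhere. This fixes $A$ along both edges. So $K(e,e')=\mathrm{Ad}(k)K(e,e')$ for all $k$, and $K(e,e')=0$.

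*Step 2: a single edge.* Parametrize $e$ by $[0,1]$, and put $\theta_e[s,t]=\mathrm{Ad}(h_{e,e(s)})\theta_{e|[s,t]}$. By (13), this is additive.

The matrix $\langle\theta_e(I),\theta_e(J)\rangle$ depends only on $A$ along $e$, and it transforms by conjugation with $\mathrm{Ad}(g(e_-))$. Any $A$ can be made trivial along $e$ by a gauge transformation with $g(e_-)=1$. The trivial connection is fixed by constant $g$. Hence the matrix is a multiple of $\mathbf 1$, independent of $A$.

These multiples form the Gram matrix of an additive function $\xi$ with values in a Hilbert space $H_e$. By Step 1, Lemma 4 applies to $\xi$. For each $A$ we obtain a linear map $V_e:H_e\to\mathcal H_A\otimes\mathfrak g$, with
$$V_e\xi(I)=\theta_e(I),\qquad\langle V_eu,V_ev\rangle=(u,v)\mathbf 1.$$

Define $\zeta_e=V_e\zeta[0,1]$, $\eta_{[e]}=V_e\eta_0^+$ and $l(e)=\|\zeta[0,1]\|^2$. By Lemma 4, $\eta_{[e]}$ depends only on the germ, $l$ is a length function as in section 3.1, and $\zeta_e$ obeys (13). Equation (12) becomes
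$$\theta_e=\zeta_e+\sum_{x\in e}\mathrm{Ad}(h_{e,x})\sum_{\sigma\text{ at }x}\epsilon(e,\sigma)\eta_\sigma. \tag{14}$$

The norms in $H_e$ do not depend on $A$. So, by part (c) of Lemma 4, $\langle\zeta_e,\zeta_{e'}\rangle$, $\langle\eta_{[e]},\zeta_{e'}\rangle$ and $\langle\eta_{[e]},\eta_{[e']}\rangle$ are uniform limits of finite combinations of the matrices $\langle\theta_e(I),\theta_{e'}(J)\rangle$. They are therefore continuous and gauge covariant, they depend only on $A$ along $e$ and $e'$, and they vanish if $e$ and $e'$ are disjoint.

*Step 3: the germ terms.* Germs with different base points have disjoint representatives, so their vectors $\eta$ are orthogonal.

If $\sigma,\sigma'$ are based at $x$, then $\langle\eta_\sigma,\eta_{\sigma'}\rangle$ depends only on arbitrarily short representatives. It is thus invariant under the groups of all germs not based at $x$. By Proposition 1 it is constant. By gauge covariance it has the form $c_x(\sigma,\sigma')\mathbf 1$. The kernel $c_x$ is positive semi-definite, and (5) is Bessel's inequality for $\xi[0,1]$.

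Also $\langle\eta_\sigma,\zeta_e\rangle=0$ for all $\sigma$ and $e$. To see this, remove from $e$ a small subarc around the base point of $\sigma$. The rest is disjoint from a short representative of $\sigma$, and the contribution of the removed part tends to zero by (b).

*Step 4: the continuous terms.* It remains to prove
$$\langle\zeta_e,\zeta_{e'}\rangle=\sum_p\epsilon_p\,l(p)\,U_{ee'}(p). \tag{15}$$
Regard $m(I)=\langle V_e\zeta(I),\zeta_{e'}\rangle$ as an element of the Hilbert space of square integrable matrix valued functions on $(\overline{\mathcal A},\mu_o)$. For intervals $I_k$ with disjoint interiors, the Bessel and Cauchy–Schwarz inequalities give
$$\sum_k\|m(I_k)\|\le\dim G\,\Big(l(e')\sum_kl(I_k)\Big)^{1/2}.$$
Thus $m$ is absolutely continuous with respect to $l$.

An absolutely continuous function with values in a Hilbert space is differentiable almost everywhere, and is the Bochner integral of its derivative [16]. Hence $m(I)=\int_Im'\,dl$, where
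$$m'(s)=\lim_{t\downarrow s}\frac{m[s,t]}{l[s,t]}$$
for $l$-almost all $s$. These derivatives lie in the closed span of the $m[0,t]$, which is separable.

Fix such an $s$ and put $x=e(s)$. We discard the countably many $s$ for which $x$ is an end point of $e'$ or of an overlap. If $x\notin e'$, then $m'(s)=0$.

If $x\in e'$, let $q_+$ and $q_-$ be subarcs of $e'$ starting at $x$, oriented along and against $e'$ respectively. For $t$ close to $s$, the arc $e|[s,t]$ is disjoint from the rest of $e'$. So
$$m[s,t]=\mathrm{Ad}(h_{e,x})\,\langle\zeta_{e|[s,t]},\zeta_{q_+}-\zeta_{q_-}\rangle\,\mathrm{Ad}(h_{e',x})^{-1}.$$
The arcs $q_\pm$ may be arbitrarily short. Therefore $\mathrm{Ad}(h_{e,x})^{-1}m'(s)\mathrm{Ad}(h_{e',x})$ satisfies the hypotheses of Proposition 1(ii), and is constant. By gauge covariance it is a multiple $r(s)$ of $\mathbf 1$. Thus
$$m'(s)=r(s)\,U_{ee'}(x).$$

If $x$ is interior to an overlap $p$, take $q_\pm\subset p$. Then part (b) of Lemma 4 gives $r(s)=\epsilon_p$.

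Now let $x\neq y$ be points of $e\cap e'$ lying in no overlap. The subarcs $q\subset e$ and $q'\subset e'$ from $x$ to $y$ are different, and
$$\mathrm{tr}\,\big(U_{ee'}(x)^TU_{ee'}(y)\big)=\mathrm{tr}\,\mathrm{Ad}(h_qh_{q'}^{-1}).$$
By (11), $U_{ee'}(x)$ and $U_{ee'}(y)$ are orthogonal in $L^2$. A separable space contains only countably many mutually orthogonal non-zero vectors. So $r(s)=0$ at all but countably many points outside the overlaps.

Since $l$ has no atoms, (15) holds $\mu_o$-almost everywhere. Both sides are continuous and $\mu_o$ is faithful, so it holds everywhere. Together with (14) and Step 3, this proves (6).

*Step 5: uniqueness of the data.* Suppose $K$ is given by (6). If $e,e'$ start at $x$ with different germs, then (11) gives
$$\int K(e,e')\,d\mu_o=c_x([e],[e'])\mathbf 1.$$
So $K$ determines the off-diagonal entries of $c$.

By (5), $c_y(e,e)=0$ at all but countably many interior points $y$ of $e$. At such a point, positivity forces the two germs of $e$ to have diagonal entries equal to their common off-diagonal entry. These entries are thus determined.

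Let $e_y$ be the part of $e$ from $x=e_-$ to such a point $y$. Subtract from $K(e_y,e_y)$ the known contribution of $y$, and let $y\to x$. The limit is $c_x([e],[e])\mathbf 1$. So all of $c$ is determined, and $K(e,e)$ then determines $l(e)$. $\Box$

## 5 Natural geometry

In this section $M$ is smooth, connected, without boundary and of dimension at least two. The edges are the smooth embedded arcs. A co-metric is *natural* if it is local and invariant under all automorphisms of the bundle. Only gauge transformations and compactly supported diffeomorphisms isotopic to the identity will be needed.

A germ at $x$ extends to a smooth curve through $x$. The jets of this curve, taken without parametrization or orientation, do not depend on the extension. The *order of contact* $n(\sigma,\sigma')\in\{0,1,\dots,\infty\}$ is the highest order to which the jets of two germs agree.

Let $c_x^{(n)}(\sigma,\sigma')$ be $1$ if $n(\sigma,\sigma')\ge n$, and $0$ otherwise. This is the indicator of an equivalence relation, so it is positive semi-definite. Also $c^{(n)}_x(e,e)=0$ at interior points of $e$. Thus $(0,c^{(n)})$ are geometric data, with Laplacian
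$$\Delta^{(n)}=\sum_x\ \sum_{n\text{-jets }j\text{ at }x}J_j\cdot J_j,\qquad J_j=\sum_{\sigma\text{ with jet }j}X_\sigma.$$

**Theorem 4.** *Let $\mathfrak g$ be simple. The Laplacians of natural co-metrics are exactly the operators*
$$\Delta=\sum_{n=0}^{\infty}a_n\Delta^{(n)}+a_\infty\Delta^{(\infty)},\qquad a_n,a_\infty\ge0,\quad\sum_na_n<\infty,$$
*and the coefficients are unique. Every natural co-metric is degenerate: $\Gamma(f,f)=0$ for each Wilson loop $f$ of a smoothly embedded circle.*

*Proof.* By Theorem 3, a co-metric is natural precisely when its data are invariant under diffeomorphisms. The listed data are invariant, so we need only prove the converse.

Flows tangent to an extension of $e$ carry $e$ onto any of its subarcs with the same orientation. Hence $l(e)=l(e_1)=l(e_2)$ for $e=e_1e_2$, and $l=0$. Such flows also preserve $e$ while moving any interior point to any other. So $c_x(e,e)$ is constant on the interior of $e$, and it vanishes there by (5).

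Write $c_x(\sigma,\sigma')=(v_\sigma,v_{\sigma'})$ for vectors in a Hilbert space. We have just shown that $v_\sigma=v_{\sigma'}$ when $\sigma,\sigma'$ are the two halves of a smooth arc. Two germs with the same infinite jet are either such a pair of halves or have a common opposite half. Therefore $v_\sigma$ depends only on the infinite jet of $\sigma$.

Consider two curves with contact of finite order $n$. In suitable coordinates $(t,y)$ they are $y=0$ and $y=t^{n+1}\varphi(t)$, with $\varphi(0)\ne0$. A $t$-dependent linear change of $y$ turns $\varphi$ into the first basis vector. The orientation reversing map $y_1\mapsto t^{n+1}-y_1$ then exchanges the two curves. So the unordered pair has this normal form in charts of either orientation.

Two embeddings of a closed ball of full dimension in $M$, equally oriented if $M$ is orientable, differ by a compactly supported diffeomorphism isotopic to the identity [17, chapter 8]. It follows that $c_x(\sigma,\sigma')=b_{n(\sigma,\sigma')}$ for constants $b_0,b_1,\dots,b_\infty$.

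It remains to impose positivity. The mean of the vectors $v$ of $N$ distinct lines through $x$ has squared norm tending to $b_0$ as $N\to\infty$. So $b_0\ge0$. Next take the two families
$$y_1=kt^{n+2}\qquad\text{and}\qquad y_1=t^{n+1}+kt^{n+2},\qquad k=1,\dots,N.$$
The squared distance between their mean vectors tends to $2(b_{n+1}-b_n)$. So $b_n$ is non-decreasing. By the Cauchy–Schwarz inequality, $b_n\le b_\infty$. The required coefficients are $a_0=b_0$, $a_n=b_n-b_{n-1}$ and $a_\infty=b_\infty-\lim b_n$.

Finally, for the Wilson loop of a smooth circle, the two germs of the circle at any point have the same jets and give opposite derivatives. Hence $J_jf=0$ for every $j$, and $\Gamma(f,f)=0$. $\Box$

On analytic edges, $\frac12\Delta^{(\infty)}$ is the natural Laplacian of [1]. The operator $\Delta^{(0)}$ is built from the generators of gauge transformations, and so vanishes on gauge invariant functions.

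## 6 The spectrum

For analytic edges, $\Delta$ preserves the finite dimensional spaces of spin networks with fixed graph and fixed representations. Its spectrum is therefore pure point. Smooth edges behave differently.

**Theorem 5.** *Let $M$ be Riemannian, of dimension at least two, and let $G$ be non-Abelian. Take the smooth embedded arcs as edges, $l$ the length, and $c=0$. Then, on $L^2(\overline{\mathcal A}/\overline{\mathcal G})$, the absolutely continuous spectrum and the singular continuous spectrum of $-\Delta$ are both equal to $[0,\infty)$.*

*Proof.* Let $\ell_k>0$ be summable, with small sum. Take a coordinate segment $\alpha$ of length $2\sum\ell_k$. Divide it into consecutive intervals of lengths $\ell_1,\ell_1,\ell_2,\ell_2,\dots$. Call the second interval of each pair $p_k$, and the first the $k$-th *gap*.

Let $\beta$ be the graph over $\alpha$ of a small, smooth, non-negative function which vanishes exactly on the $p_k$ and at the end points. The overlaps of $\alpha$ and $\beta$ are the $p_k$.

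Choose an irreducible unitary representation $\pi$ of dimension $d>1$, with Casimir eigenvalue $C_\pi>0$. Consider the Wilson loop
$$f=\mathrm{tr}\,\pi(h_\alpha h_\beta^{-1}).$$
Let $\sigma_k$ be the forward germ at the midpoint of $p_k$. By (3), (6) and (7),
$$\Delta f=-\lambda_0f+\sum_k\ell_kX_{\sigma_k}\cdot X_{\sigma_k}f,\qquad\lambda_0=C_\pi\Big(l(\alpha)+l(\beta)-2\sum_k\ell_k\Big).$$
The first term is the action on $f$ of a multiple of the Casimir operator of a germ lying on $\alpha$ alone. So (10) gives
$$P_tf=e^{-t\lambda_0}\lim_{n\to\infty}\prod_{k\le n}e^{t\ell_kX_{\sigma_k}\cdot X_{\sigma_k}}f.$$

Cut $\alpha$ and $\beta$ at the first $n$ midpoints, into $\alpha_0,\dots,\alpha_n$ and $\beta_0,\dots,\beta_n$. Each piece carries a germ lying on no other piece. Their holonomies are therefore independent and Haar distributed.

Put $B_k=\pi(h_{\alpha_k})\otimes\bar\pi(h_{\beta_k})$. This is an irreducible representation of $G\times G$, of dimension $d^2$. We have $f=v^\dagger B_0\cdots B_nv$, where $v$ is the standard vector invariant under the diagonal subgroup, with $|v|^2=d$.

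Let $Z\ge0$ be the Casimir operator of the diagonal subgroup in this representation. The $k$-th heat operator inserts $e^{-t\ell_kZ}$ before $B_k$. Schur's relation $\int B_kTB_k^\dagger=d^{-2}(\mathrm{tr}\,T)\mathbf 1$, applied to $B_n,\dots,B_0$ in turn, yields
$$(f,P_tf)=e^{-t\lambda_0}\prod_{k=1}^\infty d^{-2}\,\mathrm{tr}\,e^{-t\ell_kZ}. \tag{16}$$
By Theorem 1, $P_t$ is the exponential of the self-adjoint closure of $\Delta$. Thus the spectral measure of $-\Delta$ in the state $f$ is the law of
$$\lambda_0+\sum_k\ell_kZ_k,$$
where the $Z_k$ are independent eigenvalues of $Z$, drawn uniformly with multiplicity. They are not constant, since $0$ is a simple eigenvalue of $Z$ and $d>1$. Such infinite convolutions are classical [18], and two choices of $\ell_k$ suffice here.

First take $\ell_k=\delta k^{-2}$. The characteristic function of $Z_k$ has modulus at most $e^{-bu^2}$ for $|u|\le u_0$, with some $b,u_0>0$. Keeping only the factors with $\ell_k|u|\le u_0$, we bound the characteristic function of the sum by $e^{-b'|u|^{1/2}}$ for large $|u|$, with $b'>0$. The law therefore has a smooth density.

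Next take $\ell_k=\delta q^{-k}$, with $q$ large. Different sequences of eigenvalues then have different sums, so the law has no atoms. Its support is covered by $d^{2n}$ intervals of length $O(q^{-n})$, and so has Lebesgue measure zero. The law is singular continuous.

By taking $\delta$ and the graph function small, we place either measure in an arbitrarily short interval starting at $0$. Now multiply $f$ by the Wilson loop, in the representation $\pi$, of a disjoint smooth circle of any length $L>0$. The same computation shows that the measure is translated by $C_\pi L$. Both spectra are thus dense in $[0,\infty)$, and they are closed. $\Box$

We close with two consequences.

1. For smooth edges, there is no orthonormal basis of eigenfunctions of $\Delta$. Baez and Sawin found it difficult to assemble spin webs into a basis [3, 4]. Theorem 5 shows that no basis can diagonalize $\Delta$, as spin networks do in the analytic setting.

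2. For simple $\mathfrak g$, the method of consistent families cannot produce this geometry. Step 5 of section 4.2 finds $l$ and the diagonal of $c$ from subarcs of single edges, and a vanishing diagonal forces $c=0$. So (6) is the only local, gauge invariant extension of the length co-metric from graphs to smooth edges. But $K(\alpha,\beta)=\sum_k\ell_kU_{\alpha\beta}(p_k)$ is not cylindrical.

   Suppose it were. Write it in terms of edges which either miss $x=\alpha_+$ or start there with distinct germs. It is invariant under all germ groups at $x$, so the latter holonomies can be set equal to $1$. It is then invariant under all germ groups based near $x$. However, averaging over a germ of $\alpha$ inside the $k$-th gap removes $\sum_{j\ge k}\ell_jU_{\alpha\beta}(p_j)$, which is non-zero by (11). For large $k$ this is a contradiction.

## 7 Discussion

The Riemannian part of the calculus of [1] does not need analyticity, or even differentiability, of the edges. For a simple group it is also rigid: locality, positivity and gauge invariance leave only a length function and vertex kernels. What is lost with analyticity is the finite dimensional character of the heat flow, as the continuous spectrum shows.

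Several ingredients have a history. The measure $\mu_o$ was introduced in [2], extended to smooth curves by Baez and Sawin [3], and extended to further smoothness classes by Fleischhack [6]. Transformations of the kind (1) appear in [6, 8, 9], and their generators are the vertex operators of quantum geometry [10]. Baez built invariant measures from random variables attached to the ends of edges [11]. These led to diffeomorphism covariant heat kernels on analytic graphs [12], the closest precedent for the vertex part of (8).

Lewandowski and Thiemann [5] proved the holonomic independence of smooth webs, which Lemma 3 adapts. Products of projections along infinitely many shared segments occur in their analysis of degenerate spin webs, and in Fleischhack's proof of their conjecture [7]. These are the closest precedents for (16).

For $G=U(1)$, the coefficients $K(e,e')$ need not vanish on disjoint edges, and this freedom underlies Varadarajan's Fock-type measures [14]. Thiemann found that the direct non-Abelian analogue does not define an operator, and examined whether consistent replacements exist [13]. For simple groups, Theorem 3 lists all the local, gauge invariant, non-negative symbols that a replacement can have.

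The contributions of the present paper are the formula (6) and its uniqueness, the construction of the heat flow from commuting germ operators, and the results of sections 5 and 6. We have not treated non-compact groups, indefinite co-metrics, or the general vector fields of [1]. Theorem 4 concerns smooth diffeomorphisms, and we make no claim that its list is complete for the smaller group of analytic ones.
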